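\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\h}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\thres}{th}

\begin{document}

\title{An elementary proof of the uniformity threshold bounds for Berge-$F$-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph contains a Berge-$F$ if the edges of some copy of the graph $F$ on its vertex set can be extended to distinct hyperedges. Gr\'osz, Methuku and Tompkins proved that an $r$-uniform hypergraph on $n$ vertices without a Berge-$F$ has $o(n^2)$ hyperedges once $r$ reaches the Ramsey number $R(F,F\setminus e)$, and that for linear hypergraphs the corresponding threshold is exactly $\chi(F)$. Their upper bounds, like a later refinement by Gerbner, rest on the graph removal lemma.

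We give one short proof of all these upper bounds which quotes no earlier result. The work of the removal lemma, and of the regularity method behind it, is done by an averaging argument and one application of the pigeonhole principle to unions of rectangles.
\end{abstract}

\section{Introduction and main results}

The following notion is due to Gerbner and Palmer \cite{GP}.

\begin{defn}
A hypergraph $\h$ contains a Berge-$F$ if one can assign distinct vertices $x_i$ of $\h$ to the vertices $i$ of the graph $F$, and distinct hyperedges $h_{ij}$ to the edges $ij$ of $F$, so that $x_i,x_j\in h_{ij}$ for every edge $ij$. Otherwise $\h$ is Berge-$F$-free.
\end{defn}

Write $\ex_r(n,F)$ for the largest size of a Berge-$F$-free $r$-uniform hypergraph on $n$ vertices. Write $\ex^L_r(n,F)$ for the same maximum over linear hypergraphs, those in which no pair of vertices lies in two hyperedges. Gy\H ori \cite{Gyori} studied $\ex_r(n,K_3)$, which is quadratic for $r=3,4$. Gerbner and Palmer \cite{GP} showed that $\ex_r(n,F)=O(n^2)$ whenever $r\ge\abs{V(F)}$. Gr\'osz, Methuku and Tompkins \cite{GMT} then found that $\ex_r(n,F)$ is subquadratic for all large $r$, and introduced two parameters to measure when this happens.

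\begin{defn}
The uniformity threshold $\thres(F)$ is the least $r_0\ge2$ such that $\ex_r(n,F)=o(n^2)$ for every fixed $r\ge r_0$. The linear uniformity threshold $\thres^L(F)$ is defined in the same way from $\ex^L_r(n,F)$.
\end{defn}

As usual, the Ramsey number $R(A,B)$ is the least $r$ for which every red-blue coloring of the edges of $K_r$ has a red $A$ or a blue $B$. The graph $F\setminus e$ has the same vertices as $F$ and all of its edges except $e$. The main theorem of \cite{GMT} is the first assertion below. The second is Gerbner's refinement \cite{Gerbner}.

\begin{thm}[\cite{GMT,Gerbner}]\label{ramsey}
If $F$ has at least two edges and $e$ is one of them, then
\[
\thres(F)\le R(F,F\setminus e).
\]
More generally, $\thres(F)\le R(J,F\setminus e)$ whenever there is a homomorphism from $F$ to the graph $J$, for instance when $J=K_{\chi(F)}$.
\end{thm}

In the linear case the threshold is known exactly.

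\begin{thm}[\cite{GMT}]\label{linear}
If $F$ has at least one edge, then $\thres^L(F)=\chi(F)$. Moreover, $\ex^L_r(n,F)=\Omega(n^2)$ for $2\le r<\chi(F)$.
\end{thm}

The proof of Theorem~\ref{ramsey} in \cite{GMT} uses the Gerbner--Palmer bound to count copies of $F$ among the pairs covered by hyperedges, and then invokes the graph removal lemma. Theorem~\ref{linear} is proved there separately, from the removal lemma and a result of Alon and Shikhelman \cite{AS}. Gerbner's proof also relies on these two results. Most of the difficulty sits in the removal lemma, and some argument of that kind is to be expected: the case $F=K_3$, $r=3$ of Theorem~\ref{linear} is the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}.

Our purpose is to show that the upper bounds can be proved from scratch in under two pages. Each follows in a few lines from one statement, for which we need some terminology.

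\begin{defn}
Let $F$ have $m\ge1$ edges and let $\h$ be a hypergraph. A pair of distinct vertices is light if it lies in at least one and at most $m$ hyperedges, and heavy if it lies in more than $m$. A hyperedge $h$ is rich if there is a map $\varphi:V(F)\to h$, not necessarily injective, which sends every edge of $F$ to a light pair.
\end{defn}

\begin{thm}\label{key}
For fixed $F$ and $r$, a Berge-$F$-free $r$-uniform hypergraph on $n$ vertices has $o(n^2)$ rich hyperedges.
\end{thm}

This statement can also be read off from \cite[Section~2]{Gerbner}; our contribution is the proof. The division into light and heavy pairs and the Ramsey step come from \cite{GMT,Gerbner}. The count in Claim~\ref{embed} is a one-sided form of the standard edge-by-edge proof of the counting lemma (see \cite{BCLSV}). Building a partition from a few rectangles goes back to Frieze and Kannan \cite{FK}, and iterating until a bounded quantity stops growing is the scheme of Szemer\'edi's regularity lemma \cite{Sz}.

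The closest earlier argument is Fox's proof of the removal lemma \cite{Fox}, simplified in \cite{CF}, which also uses the absence of copies of $F$ to find sparse pieces between the parts of a partition. Fox measures progress by an entropy function of the densities. The classical proof, and the recent one of Lim \cite{Lim}, use their mean square. Here the sparse pieces are simply set aside, and progress is measured by an additive function of the set they cover (Claim~\ref{partition}). That one function both bounds the loss and stops the process, so we need no Cauchy--Schwarz or Jensen inequality and no equitable partitions. We have not seen this shortcut elsewhere.

For completeness we also include the lower bound of \cite{GMT}, whose proof is theirs. Call a partition of $V(F)$ \emph{$t$-admissible} if its classes have at most $t$ vertices and no two classes are joined by more than one edge. Its \emph{quotient} is the graph on the classes in which two distinct classes are adjacent when an edge of $F$ joins them.

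\begin{thm}[\cite{GMT}]\label{lower}
Let $1\le t<\abs{V(F)}$, and let $c$ be the least chromatic number of the quotient of a $t$-admissible partition of $F$. If $c\ge3$, then $\ex_r(n,F)=\Omega(n^2)$ for $2\le r\le(c-1)t$, so $\thres(F)\ge(c-1)t+1$. In particular, $\thres(F)\ge(\omega-1)^2+1$ if $F$ has clique number $\omega\ge3$.
\end{thm}

Since $R(K_3,K_3\setminus e)=5$, Theorems~\ref{ramsey} and~\ref{lower} give $\thres(K_3)=5$.

\section{Upper bound --- Proof of Theorems~\ref{key} and~\ref{ramsey}}

Let $\h$ be a Berge-$F$-free $r$-uniform hypergraph on a set $V$ of $n$ vertices. We begin with Theorem~\ref{key}. Once $n\ge\abs{V(F)}$, isolated vertices of $F$ affect neither its hypothesis nor its conclusion, so in proving it we assume that there are none. Let $V(F)=\{1,\dots,k\}$ and $m=\abs{E(F)}$. Fix $0<\alpha<1$ and put
\[
\beta=\frac{\alpha^m}{m+1},\qquad L=\frac{2km^2r}{\beta}.
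\]

Let $G\subseteq V\times V$ consist of the light pairs, taken in both orders. Define the \emph{deficit} of a set $D\subseteq V\times V$ by
\[
\delta(D)=\alpha\abs{D}-\abs{D\cap G}.
\]
It is additive over disjoint sets and never exceeds $\alpha n^2$. A \emph{rectangle} is a set $S\times T$ with $S,T\subseteq V$, possibly empty; $S$ and $T$ are its \emph{sides}. Call a product $U\times W$ \emph{deficient} if it contains a rectangle $Q$ with $\delta(Q)>\beta\abs{U}\abs{W}$.

The first claim says that deficient products cannot be avoided.

\begin{claim}\label{embed}
If $U_1,\dots,U_k\subseteq V$ (not necessarily distinct) have at least $L$ vertices each, then $U_i\times U_j$ is deficient for some edge $ij$ of $F$.
\end{claim}

\begin{proof}
Suppose not. Choose $x_i\in U_i$ uniformly and independently. List the edges of $F$ in any order, and let $p_t$ be the probability that $i\mapsto x_i$ sends the first $t$ of them to light pairs, so $p_0=1$. Let $ij$ be the $t$-th edge, and fix all the chosen vertices other than $x_i$ and $x_j$. No earlier edge involves both $i$ and $j$. Hence the choices of $(x_i,x_j)$ which make the first $t-1$ edges light form a rectangle $Q\subseteq U_i\times U_j$, and by assumption
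\[
\abs{Q\cap G}\ge\alpha\abs{Q}-\beta\abs{U_i}\abs{U_j}.
\]
Dividing by $\abs{U_i}\abs{U_j}$ and averaging over the fixed vertices gives $p_t\ge\alpha p_{t-1}-\beta$. Therefore $p_m\ge\alpha^m-m\beta=\beta$.

The hyperedges through a light pair cover at most $mr$ vertices. So for an edge $ij$ and a vertex $l\notin\{i,j\}$ of $F$, the probability that $x_ix_j$ is light and $x_l$ lies in a hyperedge through it is at most $mr/L$. There are at most $km$ such events, and their probabilities sum to at most $\beta/2<p_m$. Thus there is an outcome in which all edges of $F$ are sent to light pairs and none of these events occurs.

For each edge $ij$ take any hyperedge $h_{ij}$ containing $x_i$ and $x_j$. Then $x_i\ne x_j$, and $x_l\in h_{ij}$ only for $l\in\{i,j\}$. It follows that the $h_{ij}$ are distinct, and so are the $x_i$, as $F$ has no isolated vertices. This is a Berge-$F$, a contradiction.
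\end{proof}

The second claim says that, for a suitable partition, deficient products hold few light pairs.

\begin{claim}\label{partition}
There is a partition of $V$ into at most $K=K(\alpha,m)$ parts such that the deficient products of two parts (equal or not) together contain at most $2\alpha n^2$ elements of $G$.
\end{claim}

\begin{proof}
Let $M(s)$ be the largest deficit of a union of at most $s$ rectangles, so that $0\le M(s)\le\alpha n^2$. Put $s_0=0$ and $s_{t+1}=s_t+16^{s_t}$. The first $\lceil1/\beta\rceil$ differences $M(s_{t+1})-M(s_t)$ sum to at most $\alpha n^2$. So for some $s$, bounded in terms of $\alpha$ and $m$,
\begin{equation}\label{stable}
M(s+16^s)-M(s)\le\alpha\beta n^2.
\end{equation}
Let $D$ be a union of at most $s$ rectangles with $\delta(D)=M(s)$. Partition $V$ by putting two vertices together when they belong to exactly the same sides of these rectangles. There are at most $4^s$ parts, and every product of two parts is either inside $D$ or disjoint from $D$.

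Since $\delta(D)\ge0$, the products inside $D$ contain at most $\alpha\abs{D}\le\alpha n^2$ elements of $G$. Let $B$ be the union of the deficient products disjoint from $D$. From each of them take a rectangle witnessing that it is deficient, and add these to $D$. The new rectangles number at most $16^s$ and are disjoint from $D$ and from one another, so $M(s+16^s)\ge M(s)+\beta\abs{B}$. Now \eqref{stable} gives $\abs{B}\le\alpha n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Take the partition from Claim~\ref{partition}. Mark every light pair that lies in a deficient product of two parts or has a vertex in a part of size less than $L$. At most $2\alpha n^2+KLn$ pairs are marked.

Let $h$ be a rich hyperedge with map $\varphi$, and let $U_i$ be the part containing $\varphi(i)$. Either some $U_i$ has fewer than $L$ vertices, or by Claim~\ref{embed} the product $U_i\times U_j$ is deficient for some edge $ij$. In both cases $\varphi$ sends an edge of $F$ to a marked pair, and this pair lies in $h$. Each marked pair is in at most $m$ hyperedges, so there are at most
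\[
m\,(2\alpha n^2+KLn)
\]
rich hyperedges. As $\alpha$ is arbitrary and $K$, $L$ do not depend on $n$ or $\h$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramsey}]
Suppose that $F$ has a homomorphism to $J$ (the first assertion is the case $J=F$), and let $r\ge R(J,F\setminus e)$. The pairs inside a hyperedge $h$ are light or heavy, so $h$ contains a light copy of $J$ or a heavy copy of $F\setminus e$. In the second case, assign $h$ to the missing edge $e$. Each of the other $m-1$ edges lies in at least $m$ hyperedges besides $h$, so we can assign distinct ones greedily and obtain a Berge-$F$. Hence $h$ contains a light $J$, and is therefore rich. Theorem~\ref{key} gives $\abs{E(\h)}=o(n^2)$.
\end{proof}

\begin{rem}
Claim~\ref{partition} and the first paragraph of the proof of Claim~\ref{embed} apply to any graph $G$, so they also prove the graph removal lemma. Delete the at most $3\alpha n^2$ edges that lie in deficient products or meet parts smaller than $\alpha n/K$. If a copy of $F$ survives, then $p_m\ge\beta$ for the parts containing its vertices, so there are at least $\beta(\alpha n/K)^k$ homomorphisms from $F$ to $G$. Here $K$ is a tower of height $O(1/\beta)$, which is weaker than the bound of Fox \cite{Fox}.
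\end{rem}

\section{Linear hypergraphs --- Proof of Theorem~\ref{linear}}

Let $\h$ be linear, $r$-uniform and Berge-$F$-free, with $r\ge\chi(F)$. All pairs inside a hyperedge $h$ are light, so a proper coloring of $F$ that uses the vertices of $h$ as colors shows that $h$ is rich. By Theorem~\ref{key}, $\abs{E(\h)}=o(n^2)$.

For the other direction we use the construction of \cite{GMT}. Given $q\ge2$ and $N\ge1$, let $\LL(q,N)$ have vertex set $\{1,\dots,q\}\times\{1,\dots,qN\}$ and the $N^2$ hyperedges
\[
\bigl\{(i,\,x+(i-1)d):1\le i\le q\bigr\},\qquad x,d\in\{1,\dots,N\}.
\]
Any two vertices of a hyperedge have different first coordinates and determine $x$ and $d$. So $\LL(q,N)$ is linear, and it contains a Berge-$F$ only if $F$ is $q$-colorable. For $2\le r<\chi(F)$, padding $\LL(r,\lfloor n/r^2\rfloor)$ with isolated vertices gives $\ex^L_r(n,F)=\Omega(n^2)$. \qed

\section{Lower bound --- Proof of Theorem~\ref{lower}}

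Let $2\le r\le(c-1)t$ and $q=\min\{r,c-1\}$. Then $2\le q\le r\le qt$, so $r=a_1+\dots+a_q$ for some $a_i\in\{1,\dots,t\}$. In $\LL(q,\lfloor n/(rq)\rfloor)$, replace each vertex $(i,y)$ by a block of $a_i$ vertices of color $i$. Add isolated vertices to bring the total to $n$, each forming its own block of color $1$. The result is $r$-uniform and has $\Omega(n^2)$ hyperedges.

Suppose it contains a Berge-$F$, and partition $V(F)$ according to the blocks containing the vertices $x_i$. The classes have at most $t$ vertices. At most one hyperedge meets two given blocks, so at most one edge of $F$ joins two given classes. The partition is therefore $t$-admissible. But the colors of the blocks properly color its quotient with $q<c$ colors, a contradiction.

Finally, let $t=\omega-1$ and consider a clique of size $\omega$ in $F$. A class of a $t$-admissible partition that contains two vertices of the clique must contain all of them, since otherwise two edges would join it to another class. No class is that large. So the clique survives in every quotient, and $c\ge\omega$. \qed

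\end{document}
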